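\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\med}{med}
\newcommand{\dem}{\noindent{\bf Proof: }}
\newcommand{\demof}[1]{\medskip\noindent{\bf Proof of #1: }}
\newcommand{\findem}{\hfill$\square$\medskip}

\title{Interpolation of Hardy-Sobolev spaces\\ and the necessity of Poincar\'e inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a doubling Riemannian manifold, we study the set of exponents $p$ for which real interpolation between the
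atomic Hardy-Sobolev space and the Lipschitz functions gives the Sobolev space of exponent $p$. This set is open,
it is non-empty if and only if some Poincar\'e inequality holds, and its unbounded component is exactly the range
of Poincar\'e exponents. Conversely, every open subset of $(1,\infty)$ containing a half-line occurs.
We also identify the interpolation space for every $p$.
\end{abstract}

\noindent{\bf Key-words:} Hardy-Sobolev spaces; Real interpolation; Poincar\'e inequalities; Haj\l asz spaces.

\tableofcontents

\bigskip\noindent
Our goal is to determine how much geometry is needed to interpolate Hardy-Sobolev spaces with Sobolev spaces,
and for which exponents this can be done. Throughout, $M$ is a complete, connected, non-compact Riemannian
manifold with the doubling property $(D)$, and $\nu$ is a doubling exponent of $M$.

Badr and Bernicot \cite[Theorems 0.2 and 0.4]{BB} proved that a Poincar\'e inequality $(P_q)$, $q>1$, implies
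\begin{equation}\label{I}\tag{$I$}
\left(HS^1_{(r),ato},W^{1,s}\right)_{\theta,p}=W^{1,p},\qquad \frac1p=1-\theta+\frac\theta s,
\end{equation}
for $1<r\le\infty$ and $q<p<s\le\infty$, as well as the homogeneous analogue. Three questions remain.
Is a Poincar\'e inequality necessary? For which $p$ can (\ref{I}) hold? What is the left-hand side when
(\ref{I}) fails?

\medskip
We first describe the closest earlier work. Badr \cite{B} interpolated Sobolev spaces under doubling and
Poincar\'e hypotheses, local ones being enough in the non-homogeneous case. The question of necessary conditions
is raised there and by Bernicot \cite{Be}. Badr and Dafni \cite{BD} identified, under $(P_1)$, the homogeneous
atomic space with the Haj\l asz space $\dot M^{1,1}$. Auscher and Badr \cite{AB} studied the closed double cone in
$\R^n$, where $(P_q)$ holds exactly for $q>n$, and showed that its Sobolev spaces interpolate at every $p\ne n$
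but not at $p=n$. So one should not expect interpolation at $p$ to imply $(P_p)$. A result in the converse direction
is known for $W^{1,p}$-extension domains of $\R^n$: they support a local Poincar\'e inequality when $p\ge n$
(see \cite{GIZ}). Finally, Keith and Zhong \cite{KZ} proved that $(P_q)$ is an open condition in $q>1$.

\medskip
We now state the results; definitions are in Sections \ref{sec:prel} and \ref{sec:atoms}. Let $\G_M$ be the set of
$p\in(1,\infty)$ for which (\ref{I}) holds with $r=s=\infty$, and let $\dot\G_M$ be the corresponding set for the
homogeneous spaces. The main theorem is a converse to the theorem of Badr and Bernicot.

\begin{thm}\label{thm:main}
Let $M$ satisfy $(D)$.
\begin{itemize}
\item[1.] The set $\dot\G_M$ is open.
\item[2.] If $\dot\G_M$ contains one exponent $p$, then $(P_q)$ holds for every $q\ge p$ such that $q>\nu$.
\item[3.] For $1<q<\infty$, $(P_q)$ holds if and only if $[q,\infty)\subset\dot\G_M$.
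\end{itemize}
The same statements hold for $\G_M$, with the local inequality $(P_{q,loc})$ in place of $(P_q)$.
\end{thm}

Thus interpolation at a single exponent, however close to $1$, forces a Poincar\'e inequality, and with it
interpolation at all large exponents. There is no further constraint.

\begin{thm}\label{thm:ex}
Let $U\subset(1,\infty)$ be an open set containing a half-line. There is a complete three-dimensional manifold $M$
satisfying $(D)$ such that $\G_M=\dot\G_M=U$. Moreover, for any $1<r\le\infty$ and $1<p<s\le\infty$,
(\ref{I}) holds on $M$ if and only if $p\in U$.
\end{thm}

\begin{cor}
A non-empty subset of $(1,\infty)$ is of the form $\G_M$ (or $\dot\G_M$) if and only if it is open and contains a half-line.
\end{cor}

The proofs use the sharp maximal function
$$Nf(x)=\sup_{Q\ni x}\frac1{r_Q}\fint_Q|f-f_Q|\,d\mu .$$
For $1<p<\infty$, the Haj\l asz spaces are $\dot M^{1,p}=\{f\in L^1_{loc}:Nf\in L^p\}$ and
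$M^{1,p}=\dot M^{1,p}\cap L^p$ (see \cite{HK}).

\begin{thm}\label{thm:id}
Let $M$ satisfy $(D)$ and let $r,s\in\G_M\cup\{\infty\}$. Then $HS^1_{(r),ato}=HS^1_{(\infty),ato}$ and
$$\left(HS^1_{(r),ato},W^{1,s}\right)_{\theta,p}=M^{1,p}\qquad\text{for all }1<p<s .$$
The homogeneous analogue also holds.
\end{thm}

Under $(P_q)$ this applies to all $r,s\ge q$, and so describes the interpolation spaces in the missing range $p\le q$.
Last, we give a criterion at a fixed exponent.

\begin{thm}\label{thm:crit}
Let $M$ satisfy $(D)$ and let $1<p<\infty$. The following are equivalent:
\begin{itemize}
\item[(a)] $p\in\G_M$;
\item[(b)] (\ref{I}) holds for all $r\in[p,\infty]$ and all $s\in(p,\infty]$;
\item[(c)] (\ref{I}) holds for one $r\in[p,\infty]$ and one $s\in\G_M\cup\{\infty\}$ with $s>p$;
\item[(d)] $\mu(\{Nf>\lambda\})\le C\lambda^{-p}\|f\|_{W^{1,p}}^p$ for all $\lambda>0$ and all compactly supported
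Lipschitz functions $f$.
\end{itemize}
The homogeneous analogue also holds. In the non-homogeneous case, (b) extends to all $r\in(1,\infty]$.
\end{thm}

For $p\notin\G_M$, this criterion does not decide (\ref{I}) when $r<p$ or when $s$ is finite and outside $\G_M$.
We also make no claim of necessity for the couple $(W^{1,1},W^{1,\infty})$.

\medskip
Several ideas are borrowed. The decomposition in Section \ref{sec:atoms} is a variant of those of \cite{BB,BD},
and the case $r=s=\infty$ of Theorem \ref{thm:id} is close to \cite{BD}. The averaging of Lipschitz truncations in
Lemma \ref{lem:key} is the device of Keith and Zhong \cite{KZ}, and the absorption that follows it is as in \cite{KLVZ}.
Here it is used without a Poincar\'e inequality, and with an exponent that changes from one level to the next.
Item 1 of Theorem \ref{thm:main} is in the spirit of Shneiberg's stability theorem \cite{Sh}.
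The mechanism behind Theorem \ref{thm:ex}, a Hardy inequality which fails at one critical exponent, is that of \cite{AB}.

\medskip
The paper is organized as follows. Section \ref{sec:prel} collects standard facts, and Section \ref{sec:atoms} contains
the atomic estimates. Theorems \ref{thm:id} and \ref{thm:crit} are proved in Section \ref{sec:int},
Theorem \ref{thm:main} in Section \ref{sec:poinc}, and Theorem \ref{thm:ex} in Section \ref{sec:ex}.

\section{Preliminaries}\label{sec:prel}

We write $d$ and $\mu$ for the Riemannian distance and measure, $Q=Q(x,r_Q)$ for an open ball, and $f_E=\fint_Ef\,d\mu$
for a mean value. The compactly supported Lipschitz functions form the space $\Lip_0$. The notation $A\lesssim B$ means
$A\le CB$, with $C$ independent of the functions, balls and levels involved. Banach spaces that are said to be equal
have equivalent norms.

\subsection{The doubling property}

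Property $(D)$ means that there are $C,\nu>0$ such that
\begin{equation}\tag{$D$}
\mu(\lambda Q)\le C\lambda^\nu\mu(Q)\qquad\text{for all balls $Q$ and all }\lambda\ge1 .
\end{equation}
Since $M$ is complete and non-compact, it implies $\mu(M)=\infty$. The uncentered maximal operator $\M$ is of weak type
$(1,1)$, and is bounded on $L^p$ and $L^{p,\infty}$ for $p>1$. We set $\M_pf=(\M|f|^p)^{1/p}$.

An open set $\Omega$ with non-empty complement $F$ has a Whitney covering (see \cite{CW}). It consists of balls
$Q_i=Q(x_i,r_i)$ with $r_i=d(x_i,F)/10$ and bounded overlap, and comes with Lipschitz functions $\chi_i\ge0$ supported
in $Q_i$ such that
$$\sum_i\chi_i=\ind_\Omega,\qquad|\nabla\chi_i|\lesssim r_i^{-1},\qquad\int\chi_i\,d\mu\simeq\mu(Q_i).$$
For $x\in\Omega$, the ball $Q(x,d(x,F)/10)$ meets a bounded number of the $Q_i$, and these have $r_i\simeq d(x,F)$.

\subsection{Poincar\'e inequality}

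\begin{df}
$M$ satisfies $(P_q)$ if, for all $f\in\Lip_0$ and all balls $Q$,
$$\fint_Q|f-f_Q|^q\,d\mu\lesssim r_Q^q\fint_Q|\nabla f|^q\,d\mu .$$
It satisfies $(P_{q,loc})$ if this holds for all balls of radius less than some $r_0>0$.
\end{df}

By Jerison's covering argument (\cite{J}, \cite[Section 5.3]{SC}), under $(D)$ each of these two properties follows from
its weak form, in which the mean on the right is taken over $\tau Q$ for a fixed $\tau>1$.

\subsection{Sobolev spaces and the sharp maximal function}

We treat the homogeneous case $\kappa=0$ and the non-homogeneous case $\kappa=1$ together. Put
$$Df=|\nabla f|+\kappa|f|,\qquad\N f=Nf+\kappa\M f .$$
Let $V^p=\{f\in W^{1,1}_{loc}:Df\in L^p\}$, with norm $\|Df\|_p$. Let $W^p$ be the closure of $\Lip_0$ in $V^p$ if
$p<\infty$, and let $W^\infty=V^\infty$. For $1<p<\infty$ let $X^p=\{f\in L^1_{loc}:\N f\in L^p\}$.
All spaces are taken modulo constants when $\kappa=0$.

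For $\kappa=1$ we have $W^p=V^p=W^{1,p}$, by completeness, and $X^p=M^{1,p}$. For $\kappa=0$, $W^p$ is our definition of
$\dot W^{1,p}$, and $X^p=\dot M^{1,p}$. We write $\G$ for $\G_M$ or $\dot\G_M$ accordingly.

Convergence $f_n\to f$ in $V^p$ implies convergence in $L^1_{loc}$, after adding constants if $\kappa=0$.
In particular $\N f\le\liminf\N f_n$.

If $Nf(x)<\infty$, the means $f_{Q(x,\rho)}$ converge as $\rho\to0$, and we take the limit as the value $f(x)$.
Telescoping over dyadic radii gives the standard estimates (see \cite{HK})
\begin{gather}
\fint_Q|f-f(x)|\,d\mu\lesssim r_Q\,Nf(x)\qquad(x\in Q),\label{tel}\\
|f(x)-f(y)|\lesssim d(x,y)\,(Nf(x)+Nf(y)).\label{haj}
\end{gather}

\subsection{The $K$-method of real interpolation}

For a Banach couple, $K(f,t)=\inf\{\|f_0\|_{A_0}+t\|f_1\|_{A_1}:f=f_0+f_1\}$, and $(A_0,A_1)_{\theta,p}$ is normed by
$\|t^{-\theta}K(f,t)\|_{L^p(dt/t)}$. We use the following facts \cite[Chapter 3]{BL}. One has
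$K(f,t)\lesssim t^\theta\|f\|_{\theta,p}$. The intersection $A_0\cap A_1$ is dense in $(A_0,A_1)_{\theta,p}$ if $p<\infty$.
Finally, the reiteration theorem gives $(A_0,(A_0,A_1)_{\eta,s})_{\theta,p}=(A_0,A_1)_{\theta\eta,p}$.

We write $u^*$ for the decreasing rearrangement and $u^{**}(t)=t^{-1}\int_0^tu^*$, so that $\|u^{**}\|_p\simeq\|u\|_p$ for
$p>1$. From now on $\theta$, $p$ and $s$ are related as in (\ref{I}).

\section{Atomic Hardy-Sobolev spaces}\label{sec:atoms}

\subsection{Definition and first estimates}

\begin{df}[\cite{BB}]
Let $1<r\le\infty$. An $r$-atom is a function $a$ supported in a ball $Q$ with $\int a\,d\mu=0$ and
$\|Da\|_r\le\mu(Q)^{-1/r'}$. The space $H_r$ consists of the sums $\sum\lambda_ia_i$, taken in $V^1$, where the $a_i$ are
$r$-atoms and $\sum|\lambda_i|<\infty$. Its norm is the infimum of $\sum|\lambda_i|$.
\end{df}

So $H_r$ is $HS^1_{(r),ato}$ for $\kappa=1$ and $\dot{HS}^1_{(r),ato}$ for $\kappa=0$. These are Banach spaces, and
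$H_\infty\subset H_r\subset H_p\subset V^1$ for $p\le r$.

Let $a$ be integrable, supported in $Q$ and of integral zero. Then $\|a\|_1\le r_Q\int_QNa\,d\mu$. A ball which meets
both $Q$ and $(2^mQ)^c$, $m\ge1$, has radius at least $2^{m-2}r_Q$ and measure $\gtrsim\mu(2^mQ)$. Hence
\begin{equation}\label{tail}
Na(x)\lesssim\frac{2^{-m}}{\mu(2^mQ)}\int_QNa\,d\mu,\qquad\M a(x)\lesssim\frac{\|a\|_1}{\mu(Q)}\qquad(x\notin2^mQ).
\end{equation}

\begin{lem}\label{lem:H}
For $f\in H_\infty$ we have $\|Nf\|_1+\|\N f\|_{L^{1,\infty}}\lesssim\|f\|_{H_\infty}$.
Moreover $H_\infty\cap V^s\subset W^p$ for $1<p<s\le\infty$.
\end{lem}

\dem An $\infty$-atom satisfies $Na\le2/\mu(Q)$, so (\ref{tail}) gives $\|Na\|_1\lesssim1$. Also $\kappa\|a\|_1\le1$.
The first assertion follows by summation and the maximal theorem.

If $f\in H_\infty\cap V^s$ then $f\in V^p$, which settles the case $\kappa=1$. Let $\kappa=0$. The truncations
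$f_T=\max(-T,\min(f,T))$ tend to $f$ in $V^p$ and satisfy $Nf_T\le2Nf$. So it suffices to approximate a bounded $f\in V^p$
with $Nf\in L^1$. Fix $o\in M$, and let $B=Q(o,2R)$ and $\varphi=\min(1,(2-d(o,\cdot)/R)_+)$. Then
$$\int|f-f_B|^p|\nabla\varphi|^p\,d\mu\lesssim R^{1-p}\|f\|_\infty^{p-1}\|Nf\|_1 .$$
Therefore $(f-f_B)\varphi\to f$ in $V^p$ as $R\to\infty$. Compactly supported elements of $V^p$ belong to $W^p$ by
regularization. \findem

\subsection{A Calder\'on-Zygmund decomposition}

\begin{prop}\label{CZ}
Let $1<p<\infty$, $f\in X^p$ and $\Omega_j=\{\N f>2^j\}$ for $j\in\Z$. There are Lipschitz functions $g_j$ such that
$$g_j=f\ \text{ outside }\Omega_j,\qquad\|Dg_j\|_\infty\lesssim2^j,\qquad
\|f-g_j\|_{H_\infty}\lesssim\sum_{l\ge j}2^l\mu(\Omega_l)\le2\int_{\Omega_j}\N f\,d\mu .$$
The constants depend only on $(D)$. If $\Omega_j$ is bounded, then $\int(f-g_j)\,d\mu=0$.
\end{prop}

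\dem The set $\Omega_j$ is open and has finite measure. Take a Whitney covering of it, let $F=\Omega_j^c$, and put
$$c_i(u)=\frac{\int u\chi_i\,d\mu}{\int\chi_i\,d\mu},\qquad Pu=\sum_ic_i(u)\chi_i,\qquad b_i^j=(f-c_i(f))\chi_i ,$$
$$g_j=f-\sum_ib_i^j=f\ind_F+Pf .$$
Choose $y_i\in F\cap11Q_i$. By (\ref{tel}) and $(D)$, we have $\fint_{Q_i}|f-f(y_i)|\lesssim2^jr_i$ and
$\kappa\fint_{Q_i}|f|\lesssim2^j$. Hence $\kappa|g_j|\lesssim2^j$ and
\begin{equation}\label{bi}
\int b_i^j\,d\mu=0,\qquad(\kappa+r_i^{-1})\|b_i^j\|_1\lesssim2^j\mu(Q_i).
\end{equation}
If $\Omega_j$ is bounded, so are the $r_i$. Then $\sum_ib_i^j$ converges in $L^1$, which proves the last assertion.

By (\ref{haj}), $f$ is $C2^j$-Lipschitz on $F$. If $x\in Q_i$ and $y\in F$, then $r_i+d(y_i,y)\lesssim d(x,y)$, and so
$|c_i(f)-f(y)|\lesssim2^jd(x,y)$. It follows that $|g_j(x)-g_j(y)|\lesssim2^jd(x,y)$ for all $x\in M$ and $y\in F$.
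Taking for $y$ a point of $F$ nearest to $x\in\Omega_j$, we also get
$$|\nabla g_j(x)|=\Big|\sum_i(c_i(f)-f(y))\nabla\chi_i(x)\Big|\lesssim2^j .$$
A minimizing geodesic either stays in $\Omega_j$ or meets $F$, so $g_j$ is $C2^j$-Lipschitz on $M$.

We next show that $h=g_{j+1}-g_j$ satisfies
\begin{equation}\label{diff}
\|h\|_{H_\infty}\lesssim2^j\mu(\Omega_j).
\end{equation}
We keep the notation $F,Q_i,\chi_i,c_i,P$ for the level $j$. The function $h=\sum_ib_i^j-\sum_mb_m^{j+1}$ vanishes on $F$,
and by (\ref{bi}) both series converge absolutely in $L^1_{loc}$. Thus
$$h=\sum_i(h-c_i(h))\chi_i+\sum_iPb_i^j-\sum_mPb_m^{j+1}.$$
Since $\|Dh\|_\infty\lesssim2^j$, the function $(h-c_i(h))\chi_i$ is $C2^j\mu(Q_i)$ times an $\infty$-atom.

Let $b$ be one of the $b_i^j$ or $b_m^{j+1}$, and let $Q(x,\rho)$ be its Whitney ball. As $\Omega_{j+1}\subset\Omega_j$, we have
$\rho\le R:=d(x,F)/10$. So $Pb$ involves a bounded number of the $\chi_i$, all with $r_i\simeq R$. It is supported in
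$Q(x,CR)$, its integral is $\int b\,d\mu=0$, and
$$\|DPb\|_\infty\lesssim\frac{(\kappa+R^{-1})\|b\|_1}{\mu(Q(x,R))}\lesssim\frac{2^j\mu(Q(x,\rho))}{\mu(Q(x,CR))}.$$
Thus $Pb$ is $C2^j\mu(Q(x,\rho))$ times an $\infty$-atom. The bounded overlap of the two coverings gives (\ref{diff}).

Finally, $\sum_{l\ge j}(g_{l+1}-g_l)$ converges absolutely in $H_\infty$ by (\ref{diff}). It converges almost everywhere to
$f-g_j$, because $\Omega_l$ decreases to a null set. \findem

\section{Interpolation of Hardy-Sobolev spaces}\label{sec:int}

\subsection{Identification of the interpolation spaces}

\demof{Theorem \ref{thm:id}}
{\it Step 1: the couple $(H_\infty,W^\infty)$.} We claim that
$$t(\N f)^*(t)\lesssim K(f,t),\qquad\text{and}\qquad K(f,t)\lesssim t(\N f)^{**}(t)\quad\text{if }f\in X^p .$$
The first inequality holds because the sublinear operator $\N$ maps $H_\infty$ to $L^{1,\infty}$ and $W^\infty$ to $L^\infty$.
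For the second, let $f\ne0$ in $X^p$. Then $\N f>0$ everywhere, and we can choose $j$ with $2^{j-1}<(\N f)^*(t)\le2^j$.
We have $\mu(\Omega_j)\le t$, and the decomposition $f=(f-g_j)+g_j$ of Proposition \ref{CZ} gives the inequality.
Integrating in $t$, we obtain $(H_\infty,W^\infty)_{1-1/p,p}=X^p$. By reiteration,
\begin{equation}\label{reit}
(H_\infty,X^s)_{\theta,p}=X^p\qquad(1<p<s<\infty).
\end{equation}

{\it Step 2: inclusions.} The sublinear operator $D$ maps $H_r$ to $L^1$ and $W^s$ to $L^s$. Hence
\begin{equation}\label{easy}
(H_r,W^s)_{\theta,p}\subset V^p\qquad(1<r\le\infty).
\end{equation}
For $r=\infty$, Lemma \ref{lem:H} and the density of the intersection allow us to replace $V^p$ by $W^p$.
With Step 1, this shows that $X^t\subset W^t$ for all $1<t<\infty$. Using (\ref{reit}), we get
\begin{equation}\label{chain}
X^p\subset(H_\infty,W^s)_{\theta,p}\subset W^p\qquad(1<p<s\le\infty).
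\end{equation}
By Step 1, $p\in\G$ means $X^p=W^p$. By density and Fatou's lemma, this is equivalent to
\begin{equation}\label{strong}
\|\N f\|_p\lesssim\|Df\|_p\qquad(f\in\Lip_0).
\end{equation}

{\it Step 3: atoms.} Let $r\in\G$ and let $a$ be an $r$-atom on $Q$. Then $a\in W^r=X^r$, and H\"older's inequality gives
$\int_{2Q}\N a\,d\mu\lesssim1$. By (\ref{tail}), $\N a\lesssim1/\mu(Q)$ outside $2Q$. So there is $j$ with
$2^j\simeq1/\mu(Q)$ and $\{\N a>2^j\}\subset2Q$. Apply Proposition \ref{CZ} to $a$. It gives
$\|a-g_j\|_{H_\infty}\lesssim1$, and $g_j$ is a bounded multiple of an $\infty$-atom on $3Q$. Thus $H_r=H_\infty$.
Since $W^s=X^s$ for $s\in\G$, Step 1 completes the proof. \findem

\subsection{Self-improvement of the weak type inequality}

Consider the inequality
\begin{equation}\label{weak}
\mu(\{\N f>\lambda\})\le A\lambda^{-p}\|Df\|_p^p\qquad(f\in\Lip_0,\ \lambda>0).
\end{equation}
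By the maximal theorem, it is equivalent to condition (d) of Theorem \ref{thm:crit}.

\begin{lem}\label{lem:key}
Let $1<q_1\le q_2<\infty$ and $A\ge1$. There are $\delta,C>0$ with the following property. Let $(p_j)_{j\in\Z}$ and
$(t_j)_{j\in\Z}$ be sequences in $[q_1,q_2]$ with $|t_{j+1}-t_j|\le\delta$ and $|p_j-t_j|\le\delta$. Assume that (\ref{weak})
holds with constant $A$ for each exponent $p_j$. Define $\omega_0=1$ and $\omega_{j+1}=2^{t_j}\omega_j$ for $j\in\Z$. Then
$$\sum_j\omega_j\,\mu(\{\N f>2^j\})\le C\sum_j\omega_j\,\mu(\{Df>2^j\})\qquad(f\in\Lip_0).$$
\end{lem}

\dem The function $\N f$ is bounded, and $\N f\lesssim\M f$ at distance at least $1$ from the support of $f$. So
Proposition \ref{CZ} applies, the sets $\Omega_j$ are bounded, and $g_j\in\Lip_0$. Moreover $m_j=\mu(\Omega_j)$ vanishes for
large $j$ and is $O(2^{-j})$ as $j\to-\infty$. Hence $\Sigma=\sum_j\omega_jm_j$ is finite.

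Let $k$ be a large integer; the implicit constants below do not depend on it. For a fixed $j$, write $f=u+v+h$ with
$$u=\frac1k\sum_{i=k+1}^{2k}g_{j-i},\qquad v=\frac1k\sum_{i=k+1}^{2k}(f-g_{j+i}),\qquad
h=\frac1k\sum_{i=k+1}^{2k}(g_{j+i}-g_{j-i}).$$
First, $\N u\lesssim2^{j-k}$, so $\N u\le2^j/3$ if $k$ is large. Next, Lemma \ref{lem:H} and Proposition \ref{CZ} give
$$\mu(\{\N v>2^j/3\})\lesssim\sum_{i>k}2^im_{j+i}.$$
Finally, $h\in\Lip_0$ and $Dh\lesssim2^{j+2k}$. Since $D(g_l-f)=0$ almost everywhere outside $\Omega_l$, we also have
$$Dh\lesssim\frac1k\sum_{|i|\le2k}(2^{j+i}+Df)\ind_{\Omega_{j+i}} .$$
We use the first bound where $Df>2^{j-2k}$ and the second one elsewhere. A sum of distinct powers of $2$ is at most twice its
largest term, so
$$(2^{-j}Dh)^{p_j}\lesssim4^{kq_2}\ind_{\{Df>2^{j-2k}\}}+k^{-q_1}\sum_{|i|\le2k}2^{ip_j}\ind_{\Omega_{j+i}} .$$
Apply (\ref{weak}) to $h$, with exponent $p_j$ and $\lambda=2^j/3$. Altogether,
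\begin{equation}\label{level}
m_j\le C_0\Big(4^{kq_2}\mu(\{Df>2^{j-2k}\})+k^{-q_1}\sum_{|i|\le2k}2^{ip_j}m_{j+i}+\sum_{i>k}2^im_{j+i}\Big),
\end{equation}
where $C_0$ depends only on $A$, $q_2$ and $(D)$.

Fix $k$ so large that $C_0\big(10k^{1-q_1}+\sum_{i>k}2^{i(1-q_1)}\big)\le1/2$, and set $\delta=1/(6k^2)$.
If $|l-j|\le2k$ then $|t_l-p_j|\le3k\delta=1/(2k)$. Consequently
$$2^{ip_j}\omega_j\le2\omega_{j+i}\qquad(|i|\le2k).$$
Also $\omega_j\le2^{-iq_1}\omega_{j+i}$ for $i\ge0$, and $\omega_j\le4^{kq_2}\omega_{j-2k}$.
Multiplying (\ref{level}) by $\omega_j$ and summing, we obtain
$$\Sigma\le C_0\,16^{kq_2}\sum_j\omega_j\,\mu(\{Df>2^j\})+\tfrac12\Sigma .$$
As $\Sigma$ is finite, the lemma follows. \findem

\begin{prop}\label{prop:open}
\begin{itemize}
\item[1.] If (\ref{weak}) holds for some $p\in(1,\infty)$, then (\ref{strong}) holds with a uniform constant for all
exponents in a neighborhood of $p$. In particular $p\in\G$, and $\G$ is open.
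\item[2.] If $[q_1,q_2]\subset\G$, then
\begin{equation}\label{orlicz}
\mu(\{\N f>1\})\lesssim\int\min\big((Df)^{q_1},(Df)^{q_2}\big)\,d\mu\qquad(f\in\Lip_0).
\end{equation}
\end{itemize}
\end{prop}

\dem For item 1, fix $1<q_1<p<q_2$ and apply the lemma with $p_j=p$ and $t_j=t$, where $t$ is close to $p$.
Then $\omega_j=2^{jt}$, and the conclusion is $\|\N f\|_t\lesssim\|Df\|_t$.

For item 2, item 1 and compactness show that (\ref{weak}) holds on $[q_1,q_2]$ with a single constant $A$.
Apply the lemma with $p_j=t_j=\max(q_1,\min(q_2,q_2-j\delta))$. Then $\omega_j\simeq\min(2^{jq_1},2^{jq_2})$, so
$\sum_{2^j<\tau}\omega_j\lesssim\min(\tau^{q_1},\tau^{q_2})$ for $\tau>0$. Keeping only the term $j=0$ on the left gives
(\ref{orlicz}). \findem

\subsection{The criterion at a fixed exponent}

\demof{Theorem \ref{thm:crit}}
Assume (a). Then $X^p=W^p$, and Theorem \ref{thm:id} gives $H_p=H_\infty$, hence $H_r=H_\infty$ for $r\ge p$.
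So (b) follows from (\ref{chain}). If $\kappa=1$ then $V^p=W^p$, and (\ref{easy}) and (\ref{chain}) give (\ref{I}) for every
$r>1$. Clearly (b) implies (c), and (d) implies (a) by Proposition \ref{prop:open}. It remains to deduce (d) from (c).

\smallskip
{\it Step 1.} We claim that for $f\in W^p$ and $\lambda>0$ there are $h\in W^p$ and a set $E$ such that
\begin{equation}\label{claim}
\|Dh\|_p\le\tfrac14\|Df\|_p,\qquad\mu(E)\lesssim\lambda^{-p}\|Df\|_p^p,\qquad
f-h\text{ is $C\lambda$-Lipschitz on }E^c .
\end{equation}
Normalize $\|Df\|_p=1$. The bound $K(f,t)\lesssim t^\theta$ for the couple $(H_r,W^s)$, at $t=\lambda^{-p/s'}$, gives
$$f=g+\sum_i\lambda_ia_i,\qquad\|g\|_{W^s}\lesssim\lambda^{1-p/s},\qquad\sum_i|\lambda_i|\lesssim\lambda^{1-p}.$$
Here $a_i$ is an $r$-atom, hence a $p$-atom, on a ball $Q_i$. If $s=\infty$, then $g$ is $C\lambda$-Lipschitz.
If $s\in\G$, then by (\ref{haj}) it is $C\lambda$-Lipschitz outside $\{Ng>\lambda\}$, a set of measure $\lesssim\lambda^{-p}$.

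For a small $\varepsilon>0$, put
$$G=\sum_i\frac{|\lambda_i|}{\mu(Q_i)}\ind_{Q_i},\qquad Z=\{G>\varepsilon\lambda\},\qquad
J=\{i:\mu(Q_i\cap Z)\le\tfrac12\mu(Q_i)\},$$
and $h=\sum_{i\in J}\lambda_ia_i$. The balls $Q_i$ with $i\notin J$ lie in $\{\M\ind_Z>1/2\}$, which has measure
$\lesssim\varepsilon^{-1}\lambda^{-p}$. Almost everywhere outside this set, $f-h=g$ up to a constant.

To estimate $h$, let $u\ge0$ with $\|u\|_{p'}=1$. For $i\in J$,
$$\int u\,Da_i\,d\mu\le\inf_{Q_i}\M_{p'}u\le\frac2{\mu(Q_i)}\int_{Q_i\setminus Z}\M_{p'}u\,d\mu .$$
Using the weak type $(p',p')$ of $\M_{p'}$, we obtain
\begin{align*}
\int u\sum_{i\in J}|\lambda_i|Da_i\,d\mu&\le2\int_{Z^c}G\,\M_{p'}u\,d\mu
\lesssim\int_0^\infty\min\big(\|G\|_1,\varepsilon\lambda\tau^{-p'}\big)\,d\tau\\
&\lesssim\|G\|_1^{1/p}(\varepsilon\lambda)^{1/p'}\lesssim\varepsilon^{1/p'} .
\end{align*}
So the series defining $h$ converges in $W^p$, and $\|Dh\|_p\le1/4$ for a fixed small $\varepsilon$. This proves (\ref{claim}).

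\smallskip
{\it Step 2.} Let $f_0=f\in\Lip_0$ with $\|Df\|_p=1$. Let $f_{n+1}$ be the function $h$ given by (\ref{claim}) for $f_n$ at the
level $2^{-n}\lambda$. The $n$-th exceptional set has measure $\lesssim2^{-np}\lambda^{-p}$. Outside the union of these sets,
all the functions $f-f_n$ are $2C\lambda$-Lipschitz. Since $f_n\to0$ in $W^p$, a subsequence tends to $0$ almost everywhere,
after adding constants. Hence $f$ is $2C\lambda$-Lipschitz outside a set $E(\lambda)$ of measure $\lesssim\lambda^{-p}$.

The function $\gamma=\sup_{j\in\Z}2^j\ind_{E(2^j)}$ therefore satisfies $\|\gamma\|_{L^{p,\infty}}\lesssim1$.
If $2^j>\max(\gamma(x),\gamma(y))$, then $x,y\notin E(2^j)$. It follows that
$|f(x)-f(y)|\lesssim d(x,y)(\gamma(x)+\gamma(y))$. Averaging over balls gives $Nf\lesssim\M\gamma$, and (d) follows. \findem

\section{From interpolation to Poincar\'e inequalities}\label{sec:poinc}

Item 1 of Theorem \ref{thm:main} is contained in Proposition \ref{prop:open}. We prove the other two.

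\subsection{Interpolation at one exponent}

\demof{Theorem \ref{thm:main}, item 2}
Let $p\in\G$, $q\ge p$ and $q>\nu$. Let $B$ be a ball of radius $R$, with $\kappa R\le1$.

\smallskip
{\it Step 1: a Faber-Krahn inequality.} Let $u\ge0$ be Lipschitz and vanish outside $B$. Assume that
$\mu(\{u>0\})\le m\mu(B)$, where $0<m\le m_0$ and $m_0$ is a small constant. By $(D)$ there is $C_1$ such that
$$\mu\big(Q(x,C_1m^{1/\nu}R)\big)\ge2m\mu(B)\qquad(x\in B).$$
Then $u$ vanishes on at least half of this ball, and (\ref{tel}) gives $u(x)\lesssim m^{1/\nu}R\,Nu(x)$.
By (\ref{strong}), $\|u\|_p\lesssim m^{1/\nu}R\,(\|\nabla u\|_p+\kappa\|u\|_p)$. The last term is absorbed if $m_0$ is small.
Applying the result to $u^{q/p}$ and using H\"older's inequality, we get
\begin{equation}\label{FK}
\|u\|_q\lesssim m^{1/\nu}R\,\|\nabla u\|_q .
\end{equation}

{\it Step 2: a uniform bound.} We use the classical truncation argument (see \cite{BCLS}). For $i\ge0$ let
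$t_i=\inf\{t\ge0:\mu(\{u>t\})\le2^{-i}m\mu(B)\}$. Then $t_0=0$ and $t_i$ increases to $\|u\|_\infty$.
If $t_{i+1}>t_i$, then $\mu(\{u\ge t_{i+1}\})\ge2^{-i-1}m\mu(B)$. So (\ref{FK}), applied to $(u-t_i)_+$, gives
$$(t_{i+1}-t_i)\big(2^{-i-1}m\mu(B)\big)^{1/q}\lesssim(2^{-i}m)^{1/\nu}R\,\|\nabla u\|_q .$$
Since $q>\nu$, we can sum over $i$:
\begin{equation}\label{sup}
\|u\|_\infty\lesssim m^{1/\nu-1/q}R\Big(\fint_B|\nabla u|^q\,d\mu\Big)^{1/q}.
\end{equation}

{\it Step 3: slicing the range.} Let $f\in\Lip_0$. The ball $\frac12B$ is connected, so $f(\frac12B)$ is an interval.
Let $\ell$ be its length; we may assume $\ell>0$. Cut it into $k\ge1/m_0$ disjoint open intervals of length $\ell/k$.
One of them, say $I$, is such that $E=B\cap f^{-1}(I)$ has measure at most $\mu(B)/k$.

Let $0\le\varphi\le1$ be $2/R$-Lipschitz, equal to $1$ on $\frac12B$ and to $0$ outside $B$. Put
$$u=\varphi\cdot\mathrm{dist}(f,\R\setminus I).$$
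This function vanishes outside $E$. As $f$ takes the midpoint of $I$ as a value on $\frac12B$, we have $\|u\|_\infty=\ell/(2k)$.
Moreover $|\nabla u|\le|\nabla f|+\frac{\ell}{kR}\ind_E$. Now (\ref{sup}), with $m=1/k$, reads
$$\frac\ell k\lesssim k^{1/q-1/\nu}R\Big(\fint_B|\nabla f|^q\,d\mu\Big)^{1/q}+k^{-1/\nu}\,\frac\ell k ,$$
with a constant independent of $k$. Fix $k$ large enough to absorb the last term. Then
$\ell\lesssim R(\fint_B|\nabla f|^q\,d\mu)^{1/q}$. This gives the weak form of $(P_q)$ if $\kappa=0$, and of $(P_{q,loc})$ if
$\kappa=1$. \findem

\subsection{Interpolation on a half-line}

\demof{Theorem \ref{thm:main}, item 3}
Assume $(P_q)$, or $(P_{q,loc})$ if $\kappa=1$. In the latter case, for $r_Q\ge r_0$ we use the trivial bound
$r_Q^{-1}\fint_Q|f-f_Q|\le2r_0^{-1}\fint_Q|f|$. In both cases we get $Nf\lesssim\M_q(Df)\le\M_p(Df)$ for $p\ge q$.
So condition (d) of Theorem \ref{thm:crit} holds, and $[q,\infty)\subset\G$.

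Conversely, assume $[q,\infty)\subset\G$. As $\G$ is open, it contains an interval $[q_1,q_2]$ with $q_1<q<q_2$ and $q_2>\nu$.
Let $f\in\Lip_0$, and denote by $\med_Q$ a median of $f$ on $Q$. We claim that there is $L\ge1$ such that
\begin{equation}\label{med}
|\med_Q-\med_{Q'}|\lesssim R\Big(\fint_{2LQ}|\nabla f|^{q_1}\,d\mu\Big)^{1/q_1}
\end{equation}
whenever $Q'\subset Q$ are balls of radii $R/2$ and $R$, with $\kappa LR\le1$.

If the two medians differ, an affine change of $f$ reduces us to the case where they are $0$ and $R$.
Let $0\le\varphi\le1$ be $(LR)^{-1}$-Lipschitz, equal to $1$ on $LQ$ and to $0$ outside $2LQ$. Put $u=\varphi\min(f_+,R)$.
This function takes each of the values $0$ and $R$ on a subset of $Q$ of measure $\gtrsim\mu(Q)$. Therefore $Nu>c$ on $Q$,
where $c>0$ depends only on $(D)$. Also
$$Du\le(|\nabla f|+2/L)\ind_{2LQ}.$$
Apply (\ref{orlicz}) to $u/c$. We use the exponent $q_1$ where $|\nabla f|>1/L$ and the exponent $q_2$ elsewhere. This gives
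$$\mu(Q)\lesssim\int_{2LQ}|\nabla f|^{q_1}\,d\mu+L^{-q_2}\mu(2LQ)\lesssim\int_{2LQ}|\nabla f|^{q_1}\,d\mu+L^{\nu-q_2}\mu(Q),$$
with constants independent of $L$. For a fixed large $L$ the last term is absorbed, and (\ref{med}) follows.

Now let $Q$ have radius $R$, with $2\kappa LR\le1$, and let $x\in Q$. Apply (\ref{med}) to the pair $Q\subset Q(x,2R)$ and to
the pairs $Q(x,2^{-i}R)\subset Q(x,2^{1-i}R)$, $i\ge0$. Since $f$ is continuous, summation gives
$$|f(x)-\med_Q|\lesssim R\,\M_{q_1}\big(|\nabla f|\ind_{5LQ}\big)(x).$$
The operator $\M_{q_1}$ is bounded on $L^q$, so the weak form of $(P_q)$, respectively $(P_{q,loc})$, holds. \findem

\section{Manifolds with a prescribed set of exponents}\label{sec:ex}

\subsection{Construction}

Let $U$ be as in Theorem \ref{thm:ex}. The set $S=(1,\infty)\setminus U$ is bounded. If it is empty, take $M=\R^3$.
Otherwise choose a sequence $(n_j)_{j\ge1}$ in $S$ such that every point of $S$ is the limit of a subsequence.
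In $\R^2$, let $d_j$ be the distance to the segment $[10j-1,10j+1]\times\{0\}$, and set
$$\rho_j=\min(1,d_j+1/j),\qquad\rho=\min_j\rho_j,\qquad v(x)=\frac1{1+|x|},\qquad w=v\prod_j\rho_j^{\,n_j-1}.$$
The function $\rho$ is $1$-Lipschitz, $w\le v\le\rho$, and $w\simeq w(x)$ on the disc $B(x,\rho(x)/2)$.
Choose a smooth $\widetilde w$ with $w/2\le\widetilde w\le w$. With $\T=\R/\Z$, we define
$$M=\R^2\times\T,\qquad\text{with the metric}\quad dx^2+\widetilde w(x)^2dz^2 .$$
The projection onto $\R^2$ is proper and $1$-Lipschitz, so $M$ is complete. Also $d\mu\simeq w\,dx\,dz$.

We use the following facts on a Muckenhoupt weight $\omega\in A_p(\R^2)$. For a disc $B$ of radius $R$ and $E\subset B$, one has
$\omega(E)/\omega(B)\gtrsim(|E|/|B|)^p$; in particular $\omega$ is doubling. By \cite{FKS}, for Lipschitz $h$,
\begin{equation}\label{FKS}
\inf_c\frac1{\omega(B)}\int_B|h-c|\,\omega\,dx\lesssim R\Big(\frac1{\omega(B)}\int_B|\nabla h|^p\omega\,dx\Big)^{1/p}.
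\end{equation}

\begin{lem}\label{lem:Ap}
Let $p>1$, and let $J$ be a set of indices with $\sup_{j\in J}n_j<p$. Then $w_J=v\prod_{j\in J}\rho_j^{\,n_j-1}$ belongs to $A_p$.
\end{lem}

\dem On a disc $B=B(x,R)$ with $R\le1$, $v$ is comparable to a constant and at most one $\rho_j$, $j\in J$, differs from $1$.
If $R\le\rho_j(x)/2$, then $\rho_j$ is comparable to a constant too. Otherwise $\min(1,|y_2|)\le\rho_j(y)\le3R$ for $y\in B$.
With $a=n_j-1$, this gives
$$\fint_B\rho_j^{\,a}\,dy\lesssim R^a,\qquad\fint_B\rho_j^{-a/(p-1)}\,dy\lesssim R^{-a/(p-1)},$$
uniformly in $j\in J$, because $a/(p-1)$ is bounded by a constant less than $1$. This is the $A_p$ condition on $B$.

For $R=1$, these estimates show that the means of $w_J$ and $w_J^{1-p'}$ are controlled by those of $v$ and $v^{1-p'}$.
Covering by unit discs, the condition for $R>1$ follows from the fact that $v\in A_1(\R^2)$. \findem

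In particular $w$ is doubling. To a ball $Q$ of $M$ with center $(x,z)$ and radius $R$, we associate the cylinder
$$\widehat Q=B(x,R)\times\{z'\in\T:|z'-z|<C_0R/w(x)\}.$$
Moving first along the circle and then in the plane, we see that $\widehat Q\subset(C_0+1)Q$. If $C_0$ is large, we also have
$Q\subset\widehat Q$. Indeed, $w\simeq w(x)$ on $B(x,R)$ if $R\le\rho(x)/2$, and $\widehat Q=B(x,R)\times\T$ otherwise. Hence
$$\mu(Q)\simeq w(B(x,R))\min(1,R/w(x)),$$
and $M$ satisfies $(D)$.

For $h\in W^{1,1}_{loc}(\R^2)$, let $c_j$ be its Lebesgue mean on the ring $\{2<d_j<3\}$, and put
$$h_j=(h-c_j)\min(1,(3-d_j)_+).$$

\begin{lem}\label{lem:hardy}
Let $\beta\ge1$ and $\eta>0$. Uniformly over the indices $j$ with $n_j\ge\beta+\eta$,
$$\int\big(|h_j|/\rho+|\nabla h_j|\big)^\beta w\,dx\lesssim\int_{\{d_j<3\}}|\nabla h|^\beta w\,dx .$$
\end{lem}

\dem On $\{d_j<3\}$ we have $\rho\simeq d_j+1/j$ and $w\simeq j^{-1}(d_j+1/j)^{n_j-1}$. The estimate of $\nabla h_j$ follows
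from the Euclidean Poincar\'e inequality on the ring, which is connected.

The set $\{d_j<3\}$ consists of two rectangles and two half-discs. They are foliated by segments parametrized by
$t=d_j\in(0,3)$, with Jacobian $t^\sigma$, where $\sigma=0$ or $1$. Let $\phi$ be the restriction of $h_j$ to such a segment, so that
$\phi(3)=0$. With $\Psi(t)=(t+1/j)^{n_j-\beta}t^\sigma$, an integration by parts gives
$$\eta\int_0^3\frac{|\phi|^\beta\Psi}{t+1/j}\,dt\le\int_0^3|\phi|^\beta\Psi'\,dt\le\beta\int_0^3|\phi|^{\beta-1}|\phi'|\Psi\,dt .$$
By H\"older's inequality,
$$\int_0^3|\phi|^\beta(t+1/j)^{n_j-1-\beta}t^\sigma dt\le(\beta/\eta)^\beta\int_0^3|\phi'|^\beta(t+1/j)^{n_j-1}t^\sigma dt .$$
Integrating over the segments gives the estimate of $h_j/\rho$. \findem

\subsection{Proof of Theorem \ref{thm:ex}}

For a function $f$ on $M$ we write $h(x)=\int_\T f(x,z)\,dz$, so that $\|\nabla h\|_{L^\beta(w)}\lesssim\|\nabla f\|_\beta$ for
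$1\le\beta\le\infty$.

\medskip\noindent{\it Exponents $p\in U$.}
There is $\eta>0$ with $|n_j-p|\ge\eta$ for all $j$. Let $J=\{j:n_j<p\}$. For $f\in\Lip_0$, put
$$b=\sum_{j\notin J}h_j,\qquad g=h-b,\qquad\Gamma=|\nabla f|+|b|/\rho+|\nabla g| .$$
Lemma \ref{lem:hardy} gives $\|\Gamma\|_p\lesssim\|\nabla f\|_p$. We show that for every ball $Q$, with center $(x,z)$ and radius $R$,
\begin{equation}\label{goal}
\inf_c\fint_{\widehat Q}|f-c|\,d\mu\lesssim R\Big(\fint_{\widehat Q}\Gamma^p\,d\mu\Big)^{1/p}.
\end{equation}

If $R\le\rho(x)/2$, the metric on $\widehat Q$ is comparable to that of the flat product of a disc of radius $R$ with an interval or
a circle of length $\lesssim R$. Then (\ref{goal}) follows from the usual Poincar\'e inequality.

If $R>\rho(x)/2$, then $\widehat Q=B\times\T$ with $B=B(x,R)$, and $w\le\rho\le3R$ on $B$. Write $f=(f-h)+b+g$. The first term is
handled by the Poincar\'e inequality on each circle, and $|b|\le3R\Gamma$. It remains to treat $g$, which we may assume is not
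constant on $B$.

Note that $g$ is constant on $\{d_j\le2\}$ for each $j\notin J$. Note also that $w\le w_J$, with equality outside
$Y=\bigcup_{j\notin J}\{d_j<1\}$. We claim that $|B\setminus Y|\gtrsim|B|$. If $R\ge2$, this holds because $Y$ lies in the strip
$\{|x_2|<1\}$. If $R<2$ and $B$ meets $\{d_j<1\}$ for some $j\notin J$, then $B$ contains a point $y$ with $d_j(y)=2$, and
$B\cap B(y,1)$ is disjoint from $Y$. This proves the claim.

Since $w_J\in A_p$ by Lemma \ref{lem:Ap}, the claim gives $w(B)\simeq w_J(B)$. Moreover $w=w_J$ where $\nabla g\ne0$. So
(\ref{FKS}) for $g$ with the weight $w_J$ implies the same inequality with the weight $w$. This proves (\ref{goal}).

Consequently $Nf\lesssim\M_p\Gamma$. Condition (d) of Theorem \ref{thm:crit} thus holds in both the homogeneous and the
non-homogeneous form. Hence $p\in\G_M\cap\dot\G_M$, and (\ref{I}) holds for all $r>1$ and $s>p$.

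\medskip\noindent{\it Exponents $p\in S$.}
Fix $s\in(p,\infty]$ and $\kappa\in\{0,1\}$. Since $H_r\subset V^1$, it is enough to show that $W^p$ does not embed in
$(V^1,V^s)_{\theta,p}$. We restrict $j$ to large indices in a subsequence along which $n_j\to p$. For $0<t<1$, let
$$\Phi_j(t)=\int_{-1}^1\big[h(10j+y,t)-h(10j+y,-t)\big]\,dy,\qquad T_jf(t)=\frac{\Phi_j(t)}{t+1/j},$$
and let $d\sigma_j=j^{-1}(t+1/j)^{n_j-1}dt$ on $(0,1)$.

The linear maps $T_j:V^1\to L^1(\sigma_j)$ are uniformly bounded, by Lemma \ref{lem:hardy} with $\beta=1$. The maps
$T_j:V^s\to L^s(\sigma_j)$ are uniformly bounded as well, because $\Phi_j(0)=0$. This is immediate for $s=\infty$. For $s<\infty$ it
follows from the classical Hardy inequality, valid since $n_j<s$:
$$\int_0^1|\Phi_j|^s(t+1/j)^{n_j-1-s}\,dt\le\Big(\frac s{s-n_j}\Big)^s\int_0^1|\Phi_j'|^s(t+1/j)^{n_j-1}\,dt .$$
If the embedding held, interpolation would give $\|T_jf\|_{L^p(\sigma_j)}\lesssim\|Df\|_p$ for $f\in\Lip_0$, uniformly in $j$.

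Take $f(x,z)=\zeta(x_1-10j)\phi(x_2)$, where $\zeta\in C_0^\infty(-1,1)$ is fixed with integral $1$, and $\phi\in C_0^\infty(0,1)$.
Letting $j\to\infty$, we would obtain
$$\int_0^1|\phi|^p\,\frac{dt}t\lesssim\int_0^1(|\phi|+|\phi'|)^p\,t^{p-1}\,dt .$$
Choose $\phi(t)=\phi_0(L^{-1}\log(1/t))$ with $0\ne\phi_0\in C_0^\infty(1,2)$. The left-hand side is a positive multiple of $L$,
while the right-hand side stays bounded as $L\to\infty$. This contradiction completes the proof. \findem

\end{document}
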